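\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\la}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Dist}{\mathcal D}
\newcommand{\ccr}{\mathcal Q}
\newcommand{\couple}{\mathcal C}
\newcommand{\probas}{\mathcal M^1}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Integral probability metrics, coupling functionals,\\
and a least-squares proof of their duality\\ for lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the duality theorem of Chazottes, Collet
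and Redig. For every $p\in[1,\infty]$, that theorem identifies the
smallest $\ell^p$-norm of the disagreement probabilities of a coupling
with the integral probability metric defined by the conjugate norm of
the local oscillations.

The original argument combines Kantorovich--Rubinstein duality with the
minimax theorem. Ours uses neither. We treat the requirements on the
coupling as a least-squares problem, and a single deterministic
competitor shows that the residual is zero.

The characterization of Gaussian concentration by Marton's coupling
inequality, and the convergence of both quantities to the
$\bar d$-metric, follow in a few lines.
\end{abstract}

\tableofcontents

\section{Introduction}

For a random field on $S^{\Zd}$, with $S$ finite, a Gaussian
concentration bound estimates the fluctuations of a local function $f$ in
terms of its single-site oscillations $\delta_i f$. Bounds of this kind
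hold, for instance, for Gibbs measures under Dobrushin's uniqueness
condition \cite{Kuelske}. One way to obtain them is Marton's method
\cite{Marton,BLM}, in which the field is coupled to an arbitrary second
field so that the probabilities of disagreement at the various sites are
controlled by the relative entropy.

Chazottes, Collet and Redig \cite{CCR} showed that this method loses
nothing: the coupling inequality is also necessary for concentration.
This rests on their main result \cite[Theorem 4.1]{CCR}. It states that,
for a finite set of sites $\la$, probability measures $\mu,\nu$ on
$S^\la$, and conjugate exponents $p,q\in[1,\infty]$,
\begin{equation}\label{eq:intro}
\sup_{\|\delta f\|_q\le1}\big(\nu(f)-\mu(f)\big)
=\inf_{\Pi}\Big\|\big(\Pi\{\si_i\ne\eta_i\}\big)_{i\in\la}\Big\|_p\,,
\end{equation}
where $\Pi$ runs over the couplings of $\mu$ and $\nu$.

The inequality ``$\le$'' is immediate from H\"older's inequality. The
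difficulty is to produce a coupling whose cost does not exceed the
left-hand side. In \cite{CCR} this takes two duality theorems, one
applied inside the other, together with a reduction to weighted Hamming
distances. The purpose of this note is to show that all of this can be
replaced by one Euclidean minimization.

We fix the first marginal, and minimize the sum of the squared errors in
the second marginal and in the cost constraint. The residual consists of
a function $f$ on configurations and a weight $\alpha_i$ for each site.
We compare the minimizer with the plan that moves each configuration to
the place where $f$, less the weighted number of changed sites, is
largest. This comparison forces the residual to vanish.

The note contains the following.
\begin{itemize}
\item[(i)] A proof of \eqref{eq:intro} for all $p\in[1,\infty]$ at once
(Theorem \ref{thm:duality}). Its only inputs are H\"older's inequality,
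with its case of equality, and the existence of a minimum on a compact
set.
\item[(ii)] The resulting equivalence between Gaussian concentration and
Marton's inequality (Theorem \ref{thm:gcb}).
\item[(iii)] A brief derivation of the thermodynamic limit of both sides
of \eqref{eq:intro} (Theorem \ref{thm:limit}).
\end{itemize}
All three statements are due to \cite{CCR}. Our contribution is the proof
in (i). Items (ii) and (iii) use standard arguments and play no part in
that proof.

Section \ref{sec:background} describes the earlier proofs and the origin
of our ingredients, and Section \ref{sec:setting} fixes notation. The
duality and its consequence for concentration are proved in Section
\ref{sec:finite}. Translation-invariant measures are treated in Section
\ref{sec:limit}.

\section{Background and connections with transport duality}
\label{sec:background}

\subsection{Weighted Hamming distances and the minimax theorem}

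For $p=1$, identity \eqref{eq:intro} is the Kantorovich--Rubinstein
theorem for the Hamming distance. For general $p$, the proof in
\cite{CCR} has three stages.
\begin{enumerate}
\item The set $\{\|\delta f\|_q\le1\}$ is written as a union of Lipschitz
balls for Hamming pseudo-distances with weights $\alpha_i\ge0$, where
$\|\alpha\|_q\le1$.
\item For each $\alpha$, the Kantorovich--Rubinstein theorem turns the
supremum over the Lipschitz ball into an infimum over couplings. Weights
that vanish are handled by a separate reduction.
\item The minimax theorem exchanges this infimum with the supremum over
$\alpha$.
\end{enumerate}
For $p=\infty$, the identity says that the metrics of Dobrushin and Steif
agree. Armstrong-Goodall and MacKay \cite{AGM} treat this case, for
countable products of Polish spaces, along the same general lines. For
finite spaces they point to an earlier argument based on linear
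programming. An equivariant version for the $\bar d$-metric appears in
\cite[Proposition 4.1]{Austin}, where the classical duality is again
invoked on finite sets of sites.

\subsection{Nearest points and quadratic penalization}

The ingredients of our argument are classical. Proving that a coupling
exists by a convexity argument tested against functions, with a pointwise
optimization over the second coordinate, goes back to Strassen
\cite{Strassen}. See also \cite{Edwards} for a Hahn--Banach proof of
Kantorovich duality. Inequality \eqref{eq:nearest} below is the usual
optimality condition for the point of least norm in a convex set (see,
e.g., \cite{Wolfe}), which also underlies the textbook proof of the
separation theorem. The function $g$ in \eqref{eq:g} is the
$c$-transform of optimal transport \cite[Chapter 5]{Villani}.

The closest work in method is that of Korman, McCann and Seis \cite{KMS}.
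They prove transport duality by penalizing the marginal constraints
quadratically, reading the dual variables off the residuals, and letting
the penalty tend to infinity. Here the cost is itself placed among the
constraints, at the level predicted by \eqref{eq:intro}. One residual
then supplies both the test function and the weights, and there is no
penalty parameter to remove.

\section{Configuration space, functions and measures}\label{sec:setting}

Let $S$ be a finite set and $\Omega=S^{\Zd}$. The notation
$\la\Subset\Zd$ indicates a nonempty finite set of sites, and
$\Omega_\la=S^\la$. We write $\probas(X)$ for the probability measures on
$X$, and $\mu(f)$ for $\int f\,\mathrm d\mu$. Functions and measures on
$\Omega_\la$ are both viewed as vectors in $\R^{\Omega_\la}$. Euclidean
inner products are denoted by $\langle\cdot,\cdot\rangle$.

The oscillation of $f:\Omega_\la\to\R$ at $i\in\la$ is
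\[
\delta_i f=\max\big\{f(\si)-f(\eta):\ \si_j=\eta_j\text{ for all }j\ne i\big\},
\]
and $\delta f=(\delta_i f)_{i\in\la}$. Changing one site at a time gives
\begin{equation}\label{eq:telescope}
f(\eta)-f(\si)\le\sum_{i\in\la}(\delta_i f)\,\one_{\{\si_i\ne\eta_i\}}\,.
\end{equation}

For $\Pi\in\probas(\Omega_\la\times\Omega_\la)$, let $\Pi^{(1)}$ and
$\Pi^{(2)}$ be the marginals, and let
\[
m(\Pi)=\big(\Pi\{\si_i\ne\eta_i\}\big)_{i\in\la}\in\R^\la .
\]
The set of $\Pi$ with $\Pi^{(1)}=\mu$ and $\Pi^{(2)}=\nu$ is denoted by
$\couple_\la(\mu,\nu)$.

Throughout, $p,q\in[1,\infty]$ satisfy $1/p+1/q=1$. Equality can always
be reached in H\"older's inequality: for each $\alpha\in\R^\la$ there is
$w\in\R^\la$ with
\begin{equation}\label{eq:holder}
\|w\|_p\le1,\qquad \langle\alpha,w\rangle=\|\alpha\|_q\,.
\end{equation}
For $\alpha\ne0$, take $w_i=\sgn(\alpha_i)(|\alpha_i|/\|\alpha\|_q)^{q-1}$
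if $q<\infty$, and a signed coordinate vector at a site where
$|\alpha_i|$ is largest if $q=\infty$.

\section{Integral probability metrics and their duals in finite volume}
\label{sec:finite}

\subsection{The two distances}

\begin{definition}[\cite{CCR}]
For $\la\Subset\Zd$ and $\mu,\nu\in\probas(\Omega_\la)$, the integral
probability metric and the coupling functional of order $p$ are
\[
\Dist_{p,\la}(\mu,\nu)=\sup_{\|\delta f\|_q\le1}\big(\nu(f)-\mu(f)\big),
\qquad
\ccr_{p,\la}(\mu,\nu)=\inf_{\Pi\in\couple_\la(\mu,\nu)}\|m(\Pi)\|_p\,.
\]
For measures on $\Omega$, these symbols refer to the marginals on
$\Omega_\la$.
\end{definition}

One comparison between them is the familiar first step of Marton's
method.

\begin{proposition}\label{prop:easy}
We have $0\le\Dist_{p,\la}(\mu,\nu)\le\ccr_{p,\la}(\mu,\nu)<\infty$.
\end{proposition}

\begin{proof}
The set $\couple_\la(\mu,\nu)$ contains $\mu\otimes\nu$. Integrating
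\eqref{eq:telescope} against any $\Pi$ in this set gives
$\nu(f)-\mu(f)\le\langle\delta f,m(\Pi)\rangle\le\|\delta f\|_q\|m(\Pi)\|_p$.
The lower bound comes from $f=0$.
\end{proof}

By homogeneity, and because $\delta g=0$ only for constant $g$,
\begin{equation}\label{eq:ipm}
\nu(g)-\mu(g)\le\Dist_{p,\la}(\mu,\nu)\,\|\delta g\|_q
\qquad\text{for all }g:\Omega_\la\to\R .
\end{equation}

\subsection{Equality of the two distances}

\begin{theorem}\label{thm:duality}
For all $p\in[1,\infty]$, $\la\Subset\Zd$ and
$\mu,\nu\in\probas(\Omega_\la)$,
\[
\ccr_{p,\la}(\mu,\nu)=\Dist_{p,\la}(\mu,\nu),
\]
and the infimum defining $\ccr_{p,\la}(\mu,\nu)$ is attained.
\end{theorem}

\begin{proof}
Put $D=\Dist_{p,\la}(\mu,\nu)$. Call a pair $(\Pi,v)$ in
$\probas(\Omega_\la\times\Omega_\la)\times\R^\la$ \emph{admissible} if
$\Pi^{(1)}=\mu$ and $\|v\|_p\le D$. Its \emph{residual} is
\[
R(\Pi,v)=\big(\nu-\Pi^{(2)},\ m(\Pi)-v\big)\in\R^{\Omega_\la}\times\R^\la .
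\]
A zero residual means that $\Pi\in\couple_\la(\mu,\nu)$ and
$\|m(\Pi)\|_p=\|v\|_p\le D$. By Proposition \ref{prop:easy}, it is enough
to find one.

The admissible pairs form a nonempty compact convex set and $R$ is
affine, so the residuals also form such a set. Let $z=(f,\alpha)$ be a
residual of least Euclidean norm. For any residual $z'$, the function
$t\mapsto\|z+t(z'-z)\|_2^2$ on $[0,1]$ is smallest at $t=0$. Its
derivative there is nonnegative, that is,
\begin{equation}\label{eq:nearest}
\|z\|_2^2\le\langle z,z'\rangle .
\end{equation}

Define
\begin{equation}\label{eq:g}
g(\si)=\max_{\eta\in\Omega_\la}
\Big(f(\eta)-\sum_{i\in\la}\alpha_i\one_{\{\si_i\ne\eta_i\}}\Big),
\end{equation}
and let $T(\si)$ be a maximizer. The choice $\eta=\si$ shows that
$g\ge f$. Changing $\si_i$ changes each expression under the maximum by
at most $|\alpha_i|$, so $\delta_i g\le|\alpha_i|$.

Let $\Pi$ be the law of $(\si,T(\si))$ when $\si$ has law $\mu$, and let
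$v=Dw$ with $w$ as in \eqref{eq:holder}. This pair is admissible, and
integrating \eqref{eq:g} against $\mu$ gives
$\mu(g)=\Pi^{(2)}(f)-\langle\alpha,m(\Pi)\rangle$. Taking $z'=R(\Pi,v)$
in \eqref{eq:nearest}, we obtain
\begin{align*}
\|z\|_2^2
&\le\nu(f)-\Pi^{(2)}(f)+\langle\alpha,m(\Pi)\rangle-\langle\alpha,v\rangle\\
&=\nu(f)-\mu(g)-D\|\alpha\|_q\\
&\le\nu(g)-\mu(g)-D\|\delta g\|_q\ \le\ 0,
\end{align*}
where the last inequality is \eqref{eq:ipm}. Hence $z=0$.
\end{proof}

\begin{remark}[Comparison with the minimax proof]
In \cite{CCR}, the weights and the test function come from two nested
optimization problems, each with its own duality theorem. Here they are
the two components of $z$. No transport problem with a weighted Hamming
cost has to be solved, since the second marginal of the competitor is
free and $T(\si)$ is chosen separately for each $\si$. The weights may
vanish or be negative, so there are no degenerate cases. The
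Kantorovich--Rubinstein theorem for the Hamming distance comes out as the
case $p=1$.
\end{remark}

\subsection{Gaussian concentration and Marton's inequality}

For $\mu,\nu\in\probas(\Omega_\la)$, the relative entropy is
$s_\la(\nu|\mu)=\sum_\si\nu(\si)\log(\nu(\si)/\mu(\si))$ if $\nu\ll\mu$,
and $+\infty$ otherwise. The next statement contains
\cite[Theorem 4.2]{CCR}. Its proof is the argument of Bobkov and G\"otze
\cite{BG}, combined as in \cite{CCR} with Theorem \ref{thm:duality}.

\begin{theorem}\label{thm:gcb}
Let $\la\Subset\Zd$, $\mu\in\probas(\Omega_\la)$ and $C>0$. The following
are equivalent:
\begin{itemize}
\item[(i)] $\log\mu\big(\e^{f-\mu(f)}\big)\le\frac C2\|\delta f\|_q^2$ for
all $f:\Omega_\la\to\R$;
\item[(ii)] $\ccr_{p,\la}(\mu,\nu)\le\sqrt{2C\,s_\la(\nu|\mu)}$ for all
$\nu\in\probas(\Omega_\la)$.
\end{itemize}
In particular, a measure on $\Omega$ satisfies \textup{(i)} with $q=2$
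for all local functions if and only if its marginals satisfy
\textup{(ii)} with $p=2$ in every finite volume, with the same constant
$C$.
\end{theorem}

\begin{proof}
Let $\mu_f=\e^f\mu/\mu(\e^f)$. For $\nu\ll\mu$ we have
$\nu(f)-s_\la(\nu|\mu)=\log\mu(\e^f)-s_\la(\nu|\mu_f)$. Since relative
entropy is nonnegative,
$\log\mu(\e^f)=\max_\nu\big(\nu(f)-s_\la(\nu|\mu)\big)$. Thus (i) says
that
\[
\nu(f)-\mu(f)-\tfrac C2\|\delta f\|_q^2\le s_\la(\nu|\mu)
\qquad\text{for all }f\text{ and }\nu .
\]
Fix $\nu$ and put $D=\Dist_{p,\la}(\mu,\nu)$. By scaling $f$, the
supremum over $f$ of the left-hand side is
$\sup_{t\ge0}(Dt-Ct^2/2)=D^2/(2C)$. By Theorem \ref{thm:duality}, the
condition is therefore (ii).
\end{proof}

\section{Thermodynamic limit}\label{sec:limit}

Let $\la_n=[-n,n]^d\cap\Zd$. For translation-invariant
$\mu,\nu\in\probas(\Omega)$, let $\bar d(\mu,\nu)$ be the infimum of
$\Pi\{\si_0\ne\eta_0\}$ over the couplings of $\mu$ and $\nu$ that are
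invariant under simultaneous translation of both configurations. The
following limit is obtained in \cite[Section 5]{CCR}. We reduce it to
$p=1$, where the classical averaging argument applies (compare
\cite{GNS}).

\begin{theorem}\label{thm:limit}
For translation-invariant $\mu,\nu\in\probas(\Omega)$ and all
$p\in[1,\infty]$,
\[
\lim_{n\to\infty}\frac{\Dist_{p,\la_n}(\mu,\nu)}{|\la_n|^{1/p}}
=\lim_{n\to\infty}\frac{\ccr_{p,\la_n}(\mu,\nu)}{|\la_n|^{1/p}}
=\bar d(\mu,\nu).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:duality}, we need only consider $\ccr$. H\"older's
inequality, and the restriction of invariant couplings to $\la_n$, give
\[
a_n:=\frac{\ccr_{1,\la_n}(\mu,\nu)}{|\la_n|}
\le\frac{\ccr_{p,\la_n}(\mu,\nu)}{|\la_n|^{1/p}}\le\bar d(\mu,\nu).
\]
It remains to show that $\liminf a_n\ge\bar d(\mu,\nu)$.

Take an optimal coupling for $\ccr_{1,\la_n}$, and extend it to
$\Omega\times\Omega$ by placing a fixed symbol outside $\la_n$. Let
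$\Pi_n$ be the average over $i\in\la_n$ of its images under the
translation taking $i$ to the origin. Then
$\Pi_n\{\si_0\ne\eta_0\}=a_n$. By compactness, there is a subsequence
along which $a_n$ tends to its lower limit and $\Pi_n$ converges weakly
to some $\Pi$.

For each $W\Subset\Zd$, the proportion of $i\in\la_n$ with
$i+W\subset\la_n$ tends to one. For such $i$, the translated measure
couples the marginals of $\mu$ and $\nu$ on $W$. Hence $\Pi$ couples
$\mu$ and $\nu$. It is invariant because
$|\la_n\triangle(\la_n+j)|/|\la_n|\to0$ for every $j\in\Zd$. Since
$\{\si_0\ne\eta_0\}$ is both open and closed, we conclude that
$\bar d(\mu,\nu)\le\Pi\{\si_0\ne\eta_0\}=\liminf a_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGM}
J. Armstrong-Goodall and R. S. MacKay,
\emph{Dobrushin and Steif metrics are equal},
arXiv:2104.08365 (2021).

\bibitem{Austin}
T. Austin,
\emph{Bernoullicity of unique equilibrium measures and differentiability
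of the pressure}, arXiv:2611.37709 (2026).

\bibitem{BG}
S. G. Bobkov and F. G\"otze,
\emph{Exponential integrability and transportation cost related to
logarithmic Sobolev inequalities},
J. Funct. Anal. \textbf{163} (1999), 1--28.

\bibitem{BLM}
S. Boucheron, G. Lugosi and P. Massart,
\emph{Concentration Inequalities: A Nonasymptotic Theory of
Independence}, Oxford University Press, 2013.

\bibitem{CCR}
J.-R. Chazottes, P. Collet and F. Redig,
\emph{Gaussian concentration, integral probability metrics, and coupling
functionals for infinite lattice systems}, arXiv:2603.17861 (2026).

\bibitem{Edwards}
D. A. Edwards,
\emph{A simple proof in Monge--Kantorovich duality theory},
Studia Math. \textbf{200} (2010), 67--77.

\bibitem{GNS}
R. M. Gray, D. L. Neuhoff and P. C. Shields,
\emph{A generalization of Ornstein's $\bar d$ distance with applications
to information theory}, Ann. Probab. \textbf{3} (1975), 315--328.

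\bibitem{KMS}
J. Korman, R. J. McCann and C. Seis,
\emph{An elementary approach to linear programming duality with
application to capacity constrained transport},
J. Convex Anal. \textbf{22} (2015), 797--808; arXiv:1309.3022.

\bibitem{Kuelske}
C. K\"ulske,
\emph{Concentration inequalities for functions of Gibbs fields with
application to diffraction and random Gibbs measures},
Comm. Math. Phys. \textbf{239} (2003), 29--51.

\bibitem{Marton}
K. Marton,
\emph{Bounding $\bar d$-distance by informational divergence: a method to
prove measure concentration}, Ann. Probab. \textbf{24} (1996), 857--866.

\bibitem{Strassen}
V. Strassen,
\emph{The existence of probability measures with given marginals},
Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem{Villani}
C. Villani,
\emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem{Wolfe}
P. Wolfe,
\emph{Finding the nearest point in a polytope},
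Math. Programming \textbf{11} (1976), 128--149.

\end{thebibliography}

\end{document}
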